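# The rank of a Markov trace on the affine and cyclotomic Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogievetsky and Poulain d'Andecy constructed Markov traces on the affine and cyclotomic Hecke algebras from relative traces. They decided non-degeneracy for a special subfamily, on the generic cyclotomic algebra. We compute the exact rank of every one of these traces, for every number of strands, over every field and for all parameters with $q^2\neq1$. The answer counts particle walks determined by the zeros and poles of one rational function. It covers roots of unity and non-semisimple trace quotients.

## 1. Introduction

### Setting

Let $\Bbbk$ be a field. Ranks are unchanged by field extension, so we take $\Bbbk$ algebraically closed. Fix $q\in\Bbbk^\times$ with $\xi:=q^2\ne1$, and put $z=q-q^{-1}$.

The affine Hecke algebra $\mathcal H_n$ is generated by $X_1^{\pm1},\sigma_1,\dots,\sigma_{n-1}$, subject to the type B braid relations and $\sigma_k^2=z\sigma_k+1$. Put $X_{k+1}=\sigma_kX_k\sigma_k$. For $f=\prod_{j=1}^m(u-v_j)$ with all $v_j\ne0$, the cyclotomic Hecke algebra is $H_n^f=\mathcal H_n/(f(X_1))$.

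Let $D\in\Bbbk$, let $\mu\neq0$ be a linear functional on $\Bbbk[x^{\pm1}]$, and write $\mu_a=\mu(x^a)$. By [OP, §5] there are unique $\mathcal H_{n-1}$-bimodule maps $\mathrm{tr}_n:\mathcal H_n\to\mathcal H_{n-1}$ with
$$\mathrm{tr}_1(X_1^a)=\mu_a,\qquad \mathrm{tr}_{n+1}(\sigma_n)=D,\qquad \mathrm{tr}_{n+1}(\sigma_n^{-1}x\sigma_n)=\mathrm{tr}_n(x)\quad(x\in\mathcal H_n).\tag{1}$$
The composite $\mathrm{Tr}_n=\mathrm{tr}_1\cdots\mathrm{tr}_n$ is a trace, namely Lambropoulou's Markov trace [L]. In [OP], $\mu_0=1$. The formulas there are defined over $\mathbb Z[q^{\pm1}]$ and homogeneous in $(D,\mu)$, so they hold for any $\mu_0$ and over any commutative ring.

Let $A_n$ be the quotient of $\mathcal H_n$ by the radical of the form $\mathrm{Tr}_n(xy)$. The **rank** of the trace is $r_n=\dim A_n$. By the bimodule property, the radical for $n$ lies in the radical for $n+1$, so there are homomorphisms $A_n\to A_{n+1}$. In particular, if $\mu$ kills the ideal $(f)$, then $\mathrm{Tr}_n$ descends to $H_n^f$. This gives the cyclotomic traces of [OP].

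### Previous results

- [OP, §6] gives cancellation-free weights and a non-degeneracy criterion for $D=0$, and for the images of these forms under the standard involution. It assumes $m<\infty$ and generic $q,v_j$.
- Geck, Iancu and Malle [GIM] computed the weights for all $D$ on the generic, hence semisimple, algebra $H_n^f$. See [O1] for type B.
- Let $\tau_n$ be the Bremke–Malle form, which is the case $D=0$, $\mu_0=1$, $\mu_1=\dots=\mu_{m-1}=0$ [OP, §6.2]. Malle and Mathas [MM] proved that it is always non-degenerate on $H_n^f$.
- Tolmachov and Zhylinskyi [TZ] expressed Markov traces of types B and D through Jucys–Murphy elements, extending a known type A formula.
- At roots of unity, semisimple trace quotients were described by Wenzl [W] for $m=1$, and by Orellana [O2] for special parameters with $m=2$.

I know of no earlier determination of the rank for general parameters.

### New results

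Put
$$\Phi(u)=D+z\sum_{a\ge1}\mu_au^{-a}.$$

**Theorem A.**

1. If $\mu$ kills no nonzero ideal, then $\mathrm{Tr}_n$ is non-degenerate on $\mathcal H_n$ for every $n$.
2. If $\mu$ kills $(f)$, then $g=-f\Phi/(zf(0))$ is a polynomial, and
$$\mathrm{Tr}_n(x)=\tau_n(xG_n),\qquad G_n=g(X_1)\cdots g(X_n).$$
The trace is non-degenerate on $H_n^f$ if and only if $g(v_j\xi^s)\ne0$ for all $j$ and all $|s|<n$.

In the semisimple case, each weight of $\mathrm{Tr}_n$ is therefore the weight of $\tau_n$ times the product of $g$ over the quantum contents of the nodes. This extends the weight formula of [OP] to all $D$. Part 2 is also the analogue of [TZ] for all $m$.

The main theorem computes the rank in all remaining cases. Assume $\mu$ kills a nonzero ideal, so that $\Phi$ is rational. For $i\in\Bbbk^\times$, let $\lambda(i)$ be the order of the pole of $\Phi$ at $i$, counted negatively at zeros.

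Consider an orbit $O=\{c_j=c\xi^j:j\in\mathbb Z\}$ on which $\lambda$ is not identically zero. Choose $h:\mathbb Z\to\mathbb Z$ with
$$h(j)-h(j+1)=\lambda(c_j),\qquad\text{and put}\quad S_r=\{j:h(j)\ge r\}.$$
The **layers** of $O$ are the following sets.

- If $O$ is infinite, they are the $S_r$ with $\min h<r\le\max h$.
- If $|O|=e<\infty$ and $\ell=\sum_{i\in O}\lambda(i)\ne0$, they are $S_1,\dots,S_{|\ell|}$.
- If $|O|=e<\infty$ and $\ell=0$, we call $O$ **balanced**. Then $h$ is $e$-periodic, and the layers are the $S_r$ with $\min h<r\le\max h$, regarded as subsets of $\mathbb Z/e$.

A **hop** at $j$ replaces $j\in S$ by $j+1\notin S$. Its **colour** is $c_j$. Let $N_n(S,S')$ count the sequences of $n$ hops from $S$ to $S'$, and put $a_{S,S'}(t)=\sum_nN_n(S,S')t^n/n!$. Define
$$Z_S(t)=\sum_{S'}a_{S,S'}(t)^2\quad(S\subset\mathbb Z),\qquad Z_S(t,w^e)=\sum_{S'}a_{S,S'}(tw)\,a_{S,S'}(t/w)\quad(S\subset\mathbb Z/e).$$
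The second sum involves only powers of $w^e$, because $S$ and $S'$ determine $n$ modulo $e$.

The characters of the indecomposable tilting modules of $GL_k(\Bbbk)$ form a basis of the symmetric Laurent polynomials in $y_1,\dots,y_k$. Let $\int_k$ denote the coefficient of the trivial character in this basis. In characteristic $0$ it is integration over $U(k)$.

**Theorem B.** We have
$$\sum_{n\ge0}r_n\frac{t^{2n}}{n!^2}=\prod_OR_O(t),$$
with the following factors.

- If $O$ is not balanced, then $R_O=\prod_rZ_{S_r}(t)$, the product over its layers.
- If $O$ is balanced, and its distinct layers $S$ have multiplicities $m_S$, then
$$R_O=\prod_S\int_{m_S}Z_S(t,y_1)\cdots Z_S(t,y_{m_S}).$$
In characteristic $0$ this is a product of Toeplitz determinants:
$$R_O=\prod_S\det\big([y^{a-b}]\,Z_S(t,y)\big)_{a,b=1}^{m_S}.$$

Proposition 7 refines this to each pair of generalized eigenspaces. Examples are given in §7.

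## 2. Standard facts

We use the following facts from [AK, A, G, HM].

**(F1)** The algebra $\mathcal H_n$ is free over $\Bbbk[X_1^{\pm1},\dots,X_n^{\pm1}]$ on the elements $\sigma_w$, $w\in\mathfrak S_n$, and
$$\sigma_kp-{}^{s_k}p\,\sigma_k=zX_{k+1}\frac{p-{}^{s_k}p}{X_{k+1}-X_k}.\tag{2}$$
Hence $\sigma_wp\equiv{}^wp\,\sigma_w$ modulo terms of shorter length. The centre consists of the symmetric Laurent polynomials, and $\mathcal H_n$ becomes simple over the fraction field of its centre. As an $\mathcal H_n$-bimodule, $\mathcal H_{n+1}$ is generated by $\sigma_n^{-1}$ and the powers of $X_{n+1}$.

**(F2)** A *word* is a sequence $\mathbf i\in(\Bbbk^\times)^n$. Its *content* is the multiset of its letters. In a finite-dimensional quotient of $\mathcal H_n$, choose polynomials $\eta_i$ such that each $\eta_i(X_k)$ is the projection onto the generalized $i$-eigenspace of $X_k$. Put $1_{\mathbf i}=\prod_k\eta_{i_k}(X_k)$.

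The formal character of a module $M$ is $\sum\dim(1_{\mathbf i}M)\,\mathbf i$. It determines the composition factors. The induction product $M\circ N$ corresponds to the shuffle product of formal characters. If $i_{k+1}/i_k\notin\{1,\xi^{\pm1}\}$, an intertwiner gives a natural bijection $1_{\mathbf i}M\to1_{s_k\mathbf i}M$ that interchanges $X_k$ and $X_{k+1}$. There is a unique simple module of content $\{i,\dots,i\}$, and it has dimension $n!$.

**(F3)** The algebra $H_n^f$ has dimension $m^nn!$ and is free over $H_{n-1}^f$. The dimension of $1_{\mathbf i}H_n^f1_{\mathbf j}$ is the number of pairs of standard $m$-tableaux of equal shape with residue sequences $\mathbf i,\mathbf j$. A node in row $a$ and column $b$ of component $k$ has residue $v_k\xi^{b-a}$.

Let $\alpha_i=2\delta_i-\delta_{\xi i}-\delta_{\xi^{-1}i}$, a function on $\Bbbk^\times$. For a content $\beta$, put $\alpha_\beta=\sum_{i\in\beta}\alpha_i$. On classes of $H^f$-modules of content $\beta$, the exact functors of $j$-restriction and $i$-induction satisfy
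$$[\mathrm{res}_j,\mathrm{ind}_i]=\delta_{ij}\big(\mathrm{ord}_if-\alpha_\beta(i)\big).\tag{3}$$

## 3. Proof of Theorem A

Regard $\Phi=D+z\mu\big(x/(u-x)\big)$ as a pair of series, obtained by expanding at $u=\infty$ and at $u=0$. For such a pair, let $\langle\cdot\rangle$ be the constant term at $\infty$ minus the constant term at $0$. Then $\langle p(u)\rangle=0$ and $\langle p(u)\,x/(u-x)\rangle=p(x)$ for every Laurent polynomial $p$. Put
$$K(u,x)=\frac{(u-x)^2}{(u-\xi x)(u-\xi^{-1}x)},\qquad \Psi_n=\Phi(u)\prod_{k\le n}K(u,X_k).$$
The next lemma is a form of the known "bubble slide" recursion (compare [BSW]).

**Lemma 1.** For every Laurent polynomial $p$,
$$z\,\mathrm{tr}_{n+1}\big(p(X_{n+1})\big)=\langle p\Psi_n\rangle,\qquad \mathrm{tr}_{n+1}\big(\sigma_n^{-1}p(X_{n+1})\big)=\Big\langle p\,\frac{X_n}{u-X_n}\Psi_n\Big\rangle.$$

*Proof.* Put $P=X_n/(u-X_n)$, $Q=X_{n+1}/(u-X_{n+1})$ and $\Psi'_n=D+z\,\mathrm{tr}_{n+1}(Q)$. By (2), $\sigma_nQ-P\sigma_n=zQ(1+P)$. Therefore
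$$\sigma_n^{-1}Q=P\sigma_n+zPQ,\qquad Q=\sigma_n^{-1}P\sigma_n+z\sigma_n^{-1}Q(1+P).$$
By (1), the first identity gives $\mathrm{tr}_{n+1}(\sigma_n^{-1}Q)=P\Psi'_n$. The second then gives $\Psi'_n=\Psi'_{n-1}+z^2P(1+P)\Psi'_n$. Since $1-z^2P(1+P)=K(u,X_n)^{-1}$ and $\Psi'_0=\Phi$, we get $\Psi'_n=\Psi_n$. Now multiply by $p(u)$ and apply $\langle\cdot\rangle$. ∎

*Part 1.* Let $\Delta=\prod_{k<l}(X_l-\xi X_k)(X_l-\xi^{-1}X_k)$. Applying Lemma 1 repeatedly gives
$$\mathrm{Tr}_n(\Delta p)=\mu^{\otimes n}\Big(p\prod_{k<l}(X_l-X_k)^2\Big)$$
for every Laurent polynomial $p$ in $X_1,\dots,X_n$. By (F1), a nonzero radical would contain a nonzero central element. Then $\mu^{\otimes n}$ would kill a nonzero ideal. This is impossible, because a tensor product of non-degenerate forms is non-degenerate.

*Part 2.* In both expansions, $f\Phi$ equals the polynomial
$$Df(u)+z\mu\Big(x\,\frac{f(u)-f(x)}{u-x}\Big).$$
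The function attached to $\tau$ is $\Phi^\circ=-zf(0)/f$, so $\Phi=g\Phi^\circ$.

Let $\mathrm{tr}^\circ_n$ be the relative traces of $\tau$. By Lemma 1, the bimodule maps $\mathrm{tr}_n(x)$ and $\mathrm{tr}^\circ_n(xg(X_n))$ agree on the bimodule generators in (F1). Hence they are equal. Composing gives $\mathrm{Tr}_n(x)=\tau_n(xG_n)$.

By [MM], the radical in $H_n^f$ is the annihilator of the central element $G_n$. It vanishes exactly when $G_n$ is invertible. By (F3), the eigenvalues of $X_1,\dots,X_n$ are the $v_j\xi^s$ with $|s|<n$. ∎

Every nonconstant rational function $\Phi$ regular at $0$ and $\infty$ occurs in this way. One takes
$$D=\Phi(\infty),\qquad \mu(p)=\sum_{c\ne0}\operatorname{Res}_{u=c}\ p\,\Phi\,\frac{du}{zu}.\tag{4}$$
We write $A_n(\Phi)$ and $\mathrm{Tr}^\Phi$ when needed. From now on $f$ is the reduced denominator of $\Phi$, and $H_n=H_n^f$. We have shown that, as bimodules,
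$$A_n\cong G_nH_n.\tag{5}$$

## 4. Separation, reflection and $\mathfrak{sl}_2$-actions

Put $B(\mathbf i,\mathbf j)=\dim1_{\mathbf i}A_n1_{\mathbf j}$.

**Lemma 2.** For words in an orbit $O$, the numbers $B(\mathbf i,\mathbf j)$ depend only on $\lambda|_O$. Moreover,
$$\sum_nr_n\frac{t^{2n}}{n!^2}=\prod_O\ \sum_n\frac{t^{2n}}{n!^2}\sum_{\mathbf i,\mathbf j\in O^n}B(\mathbf i,\mathbf j).$$

*Proof.* This is the usual Dipper–Mathas separation of orbits. Write $f=f'f''$, where $f'$ collects the roots in $O$. Let $\varepsilon_b\in H_n$ be the sum of the $1_{\mathbf i}$ whose letters in $O$ are exactly the first $b$.

If $w\notin\mathfrak S_b\times\mathfrak S_{n-b}$, then $\varepsilon_b\sigma_w\varepsilon_b$ is a sum of shorter terms, by (F1). So $\mathcal H_b\otimes\mathcal H_{n-b}$ maps onto $\varepsilon_bH_n\varepsilon_b$. The map kills $f'(X_1)$. It also kills $f''(X_{b+1})$, as one sees by moving letter $b+1$ to the front with intertwiners. Thus $\varepsilon_bH_n\varepsilon_b$ is a quotient of $H_b^{f'}\otimes H_{n-b}^{f''}$.

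Intertwiners also give
$$m^nn!=\sum_b\binom nb^2\dim\varepsilon_bH_n\varepsilon_b\le\sum_b\binom nb^2\dim H_b^{f'}\dim H_{n-b}^{f''}=m^nn!.$$
So each quotient map is an isomorphism. It identifies $G_n$ with $G_b\otimes G_{n-b}$. By (5),
$$r_n=\sum_b\binom nb^2\dim(G_bH_b^{f'})\dim(G_{n-b}H_{n-b}^{f''}).$$
Induction on the number of orbits gives the product formula. The factors of $g$ with roots outside $O$ act invertibly on $H_b^{f'}$, which gives the first claim. ∎

**Lemma 3.** Let $a=\lambda(i)\ge0$, $\Phi'=\Phi\,K(u,i)^a$ and $\varepsilon=1_{(i^a)}$. Then $1_{(i^{a+1})}=0$ and $\varepsilon A_a\cong\mathrm{Mat}_{a!}(\Bbbk)$. There is an isomorphism
$$\varepsilon A_a(\Phi)\otimes A_n(\Phi')\to\varepsilon A_{a+n}(\Phi)\varepsilon,\qquad x\otimes y\mapsto xy^\uparrow,$$
where $\uparrow$ raises all indices by $a$. It identifies $\mathrm{Tr}_a^\Phi\otimes\mathrm{Tr}_n^{\Phi'}$ with $\mathrm{Tr}^\Phi_{a+n}$.

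Note that the pole orders of $\Phi'$ are $\lambda-a\alpha_i$.

*Proof.* By (F3), $1_{(i^{a+1})}=0$ and $\dim\varepsilon H_a=a!^2$. By (F2), $\varepsilon H_a$ is then a matrix algebra. It equals $\varepsilon A_a$ because $g(i)\neq0$.

Next we show that $\mathcal H_a\otimes\mathcal H_n$ maps onto $\varepsilon A_{a+n}\varepsilon$. Let $w\notin\mathfrak S_a\times\mathfrak S_n$, and take the least $p>a$ with $w(p)\le a$. Then $w=w'w''$ with lengths adding, where $w''=s_{a+1}\cdots s_{p-1}$ and $w'(a+1)=w(p)$. The element $\sigma_{w''}$ commutes with $\varepsilon$. Modulo shorter terms,
$$\varepsilon\sigma_w\varepsilon=\varepsilon\,\eta_i(X_{w(p)})\,\sigma_{w'}\,\varepsilon\,\sigma_{w''}\equiv\varepsilon\,\sigma_{w'}\,\eta_i(X_{a+1})\,\varepsilon\,\sigma_{w''}=0.$$
Surjectivity follows by induction on length.

The rules (1) compute the trace and are invariant under shifting indices. Hence $\mathrm{tr}_{a+1}\cdots\mathrm{tr}_{a+n}(y^\uparrow)$ is obtained from $\mathrm{Tr}_n(y)$ by replacing $\mu_b$ with the central element $\mathrm{tr}_{a+1}(X_{a+1}^b)$ of $\mathcal H_a$. The centre acts on $\varepsilon A_a$ by evaluation at $(i,\dots,i)$. By Lemma 1, these elements therefore act as the moments of $\Phi'$. So for $x\in\varepsilon A_a$,
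$$\mathrm{Tr}^\Phi(xy^\uparrow)=\mathrm{Tr}^\Phi(x)\,\mathrm{Tr}^{\Phi'}(y).$$
The trace is non-degenerate on the corner $\varepsilon A_{a+n}\varepsilon$. So the kernel of the surjection is the radical of this product form. ∎

Let $\mathcal K(\Phi)=\bigoplus_n\mathbb Q\otimes K_0(A_n\text{-proj})$, graded by content, and let $\mathbf 1=[A_0]$. A vector of content $\beta$ has **weight** $\lambda-\alpha_\beta$. The form $(P,Q)=\dim\mathrm{Hom}(P,Q)$ is symmetric, because $A_n$ is a symmetric algebra. Define
$$F_jP=A_{n+1}\eta_j(X_{n+1})\otimes_{A_n}P,\qquad F_{\mathbf i}=F_{i_n}\cdots F_{i_1}.$$
Then $B(\mathbf i,\mathbf j)=(F_{\mathbf i}\mathbf 1,F_{\mathbf j}\mathbf 1)$.

**Lemma 4.** Let $a=\lambda(i)$.

- **(a)** $F_i^{\max(a,0)+1}\mathbf 1=0$.
- **(b)** If $a\ge0$, there is an isometric injection $\mathcal K(\Phi K(u,i)^a)\to\mathcal K(\Phi)$ that commutes with all $F_j$ and sends $\mathbf 1$ to $F_i^a\mathbf 1/a!$.
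- **(c)** If $a\ge0$, there is an operator $E_i$ on $\mathcal K(\Phi)$, adjoint to $F_i$, which removes $i$ from the content. It satisfies $E_i\mathbf 1=0$ and, for every $j$, $[E_i,F_j]=\delta_{ij}\nu(i)$ on vectors of weight $\nu$.

*Proof.* Part (a) follows from (F3).

For (b), take a primitive idempotent $\varepsilon_0\in\varepsilon A_a$. Lemma 3 gives $\varepsilon_0A_{a+n}(\Phi)\varepsilon_0\cong A_n(\Phi')$, compatibly in $n$. The functor $A_{a+n}\varepsilon_0\otimes_{A_n(\Phi')}-$ is fully faithful on projectives and induces the required map.

For (c), put $\eta=\eta_i(X_{n+1})$. The right $H_n$-module $H_{n+1}\eta$ is projective, and $g(i)\neq0$. So (5) gives
$$H_{n+1}\eta\otimes_{H_n}A_n\cong H_{n+1}\eta G_n=G_{n+1}H_{n+1}\eta\cong A_{n+1}\eta.$$
Thus $\mathrm{ind}_i$ sends $A_n$-modules to $A_{n+1}$-modules and agrees with $F_i$ on projectives. Every $\mathrm{res}_j$ sends $A_{n+1}$-modules to $A_n$-modules.

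Use the perfect pairing $\dim\mathrm{Hom}(P,M)$ between the Grothendieck groups of projective $A_n$-modules and of all finite-dimensional $A_n$-modules. The transpose of $\mathrm{res}_j$ is $F_j$. Define $E_i$ as the transpose of $\mathrm{ind}_i$. Then $(E_iP,Q)=\dim\mathrm{Hom}(P,\mathrm{ind}_iQ)=(P,F_iQ)$. The commutation relation is the transpose of (3), since $\mathrm{ord}_if=\lambda(i)$. ∎

### The particle model

Fix an orbit $O$. We build a second space with the properties in Lemma 4. It is modelled on Kashiwara's extremal weight modules [Ka] and, in the balanced case, on Nakajima's bilinear form [N].

If $O$ is not balanced, consider subsets of $\mathbb Z$ with finitely many boundary points. Let $V$ be the $\mathbb Q$-space with orthonormal basis the tuples $\mathbf S$ of such subsets, one subset for each layer. Let $F_i$ be the sum of all hops of colour $i$ in all entries, and let $E_i$ be the sum of the reverse hops.

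If $O$ is balanced, use tuples of subsets of $\mathbb Z/e$, with coefficients in the Laurent polynomials over $\mathbb Q$ in variables $w_r$. A hop in entry $r$ also multiplies by $w_r$, and a reverse hop by $w_r^{-1}$. Put $y_r=w_r^e$. Define $\int p$ in three steps:

1. Discard the monomials that are not monomials in the $y_r^{\pm1}$.
2. Average over permutations of the variables of equal layers.
3. Apply $\bigotimes_S\int_{m_S}$.

Put $(p\mathbf S,p'\mathbf S')=\delta_{\mathbf S\mathbf S'}\int\bar pp'$, where $\bar w_r=w_r^{-1}$. This form is symmetric, since duals of tilting modules are tilting.

In both cases $E_i$ and $F_i$ are adjoint. Define the weight $\nu$ of a tuple by letting $\nu(i)$ be the number of available hops of colour $i$ minus the number of available reverse hops of that colour. A hop of colour $i$ subtracts $\alpha_i$ from the weight. A hop at one position commutes with a reverse hop at another, so $[E_i,F_j]=\delta_{ij}\nu(i)$.

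Let $v_h$ be the tuple of layers. Its available hops of colour $c_j$ correspond to the integers $r$ with $h(j+1)<r\le h(j)$. Its reverse hops correspond to those with $h(j)<r\le h(j+1)$. When $\ell\ne0$, this uses $j+e\in S_r\Leftrightarrow j\in S_{r+\ell}$.

Thus $v_h$ has weight $\lambda|_O$, and $F_iv_h=0$ if $\lambda(i)\le0$. If $a=\lambda(i)\ge0$, then
$$E_iv_h=0,\qquad F_i^{a+1}v_h=0,\qquad F_i^av_h/a!=v_{s_ih}.\tag{6}$$
Here $s_ih$ interchanges $h(j)$ and $h(j+1)$ whenever $c_j=i$. In the balanced case the last equality holds up to a monomial in the $w_r$. Multiplication by such a monomial is an isometry commuting with all $E_j$ and $F_j$.

Finally, the span of the $F_{\mathbf i}v_h$ is graded by content, with orthogonal components. Indeed, the endpoint and length of a hop sequence determine its content, and $\int$ kills homogeneous polynomials of nonzero degree.

## 5. Balanced orbits

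In this section $|O|=e$, and we identify $c_j$ with $j\in\mathbb Z/e$. Let $\delta$ be the content containing each colour once. For a proper nonempty $S\subset\mathbb Z/e$, put
$$\Phi_S(u)=\prod_{j\in S}\frac{u-c_{j-1}}{u-c_j}.$$
Its poles are simple, and they are the colours of the available hops. If a hop at $j$ takes $S$ to $S'$, then $\Phi_SK(u,c_j)=\Phi_{S'}$.

**Lemma 5.** Let $\Theta=\prod_r\Phi_{S_r}(u/\theta_r)$, where the orbits $\theta_rO$ are distinct. Give a hop at $j$ in entry $r$ the colour $\theta_rc_j$. Then $A_n(\Theta)$ is semisimple. It has one simple module for each content of a hop sequence of length $n$ from $(S_r)$. The formal character of that module is the sum of the hop sequences of that content. Its coefficient in $\mathrm{Tr}_n^\Theta$ is
$$\prod_{k=1}^n\operatorname{Res}_{u=i_k}\ \Theta(u)\prod_{l<k}K(u,i_l)\,\frac{du}{zu}\ \neq0,\tag{7}$$
where $\mathbf i$ is any one of those sequences.

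*Proof.* Apply Lemma 3 repeatedly with $a=1$. This shows that $1_{\mathbf i}A_n1_{\mathbf i}$ is one-dimensional if $\mathbf i$ is a hop sequence, and zero otherwise. With (4), it also shows that $\mathrm{Tr}(1_{\mathbf i})$ equals (7).

The Jacobson radical $J$ therefore satisfies $1_{\mathbf i}J1_{\mathbf i}=0$ for all $\mathbf i$. So $\mathrm{Tr}(J)=0$, and hence $J=0$. It follows that each hop sequence occurs in exactly one simple module, with multiplicity one.

Hops into and out of a site alternate, and the initial state decides which comes first. So two hop sequences of equal content have the same subword on each pair of adjacent colours. They therefore differ by interchanges of consecutive letters with distinct, non-adjacent colours. By (F2) they occur in the same simple module. ∎

A word of content $\delta$ is a hop sequence from $S$ exactly when $S=\{j:j\text{ precedes }j-1\}$. Every proper nonempty $S$ has such a word, and the word returns $S$ to itself. Call it a **turn**. Let $L(S,k)$ be the simple $A_{ek}(\Phi_S)$-module of content $k\delta$.

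### Two cited inputs

Let $\mathrm{Sym}$ be the ring of symmetric functions. Let $b_\pi\in\mathrm{Sym}$ be the character of the simple polynomial representation of highest weight $\pi$ over $\Bbbk$. In particular, $\Lambda^k:=b_{(1^k)}$ is the elementary symmetric function. Let $\mathcal G$ be the Grothendieck ring of finite-dimensional affine Hecke modules under $\circ$.

**Imaginary Schur–Weyl duality** (Kleshchev–Muth [KM, Introduction, Theorems 2, 4, 5, 9]). *For $S=\{1,\dots,s\}$ with $0<s<e$, there are ring homomorphisms $\kappa_S:\mathrm{Sym}\to\mathcal G$ with $\kappa_S(\Lambda^1)=[L(S,1)]$ and the following properties.*

1. *The products $\prod_S\kappa_S(b_{\pi^S})$ are classes of pairwise non-isomorphic simple modules.*
2. *If $\pi_1\ge2$, then $\kappa_S(b_\pi)$ contains a word with two equal consecutive letters.*

Here is the translation. The results of [KM] concern quiver Hecke algebras, and we use type $A^{(1)}_{e-1}$. The equivalence of [BK, R] transfers them to Hecke algebras and preserves formal characters. The modules $\kappa_S(\Lambda^1)$ of [KM] are its $e-1$ "minuscule" simple modules of content $\delta$, all of whose words begin with $0$. We twist by the automorphism $X_k\mapsto X_{n+1-k}$, $\sigma_k\mapsto-\sigma_{n-k}^{-1}$, which reverses words.

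Each word of content $\delta$ occurs once in a principal series of that content, and hence in just one simple module. So the simple modules of content $\delta$ are the $L(S,1)$. All words of $L(S,1)$ end in $0$ exactly when $S=\{1,\dots,s\}$. Property 2 comes from the Gelfand–Graev word of $\pi$ in [KM, Theorem 9].

For these $S$ we deduce
$$[L(S,k)]=\kappa_S(\Lambda^k).\tag{8}$$
Indeed, by formal characters, the $(\delta,\dots,\delta)$ component of the restriction of $L(S,k)$ is $L(S,1)^{\boxtimes k}$. So $L(S,k)$ is a quotient of $L(S,1)^{\circ k}$, and its class is some $\kappa_S(b_\pi)$. A hop sequence has no two equal consecutive letters, so $\pi=(1^k)$.

**Tilting characters.** Let $T_\pi(y_1,\dots,y_k)$ be the character of the indecomposable tilting module of highest weight $\pi$. The dual Cauchy identity and Donkin's reciprocity $(T(\pi):\nabla(\rho))=[\nabla(\rho'):L(\pi')]$ [Do] give
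$$\prod_{r=1}^k\sum_{n\geq0}\Lambda^ny_r^n=\sum_{\pi\text{ with at most }k\text{ rows}}b_{\pi'}\,T_\pi(y).\tag{9}$$
Tensor products of tilting modules are tilting. For indecomposable $T,T'$, the trivial module is a summand of $T^*\otimes T'$ exactly when $T\cong T'$ and $\dim T\ne0$ in $\Bbbk$, and then it occurs once (the argument of [BC]). Hence
$$\int_k\overline{T_\pi}\,T_\rho=\begin{cases}1&\text{if }\pi=\rho\text{ and }T_\pi(1,\dots,1)\ne0\text{ in }\Bbbk,\\0&\text{otherwise.}\end{cases}\tag{10}$$

### The components of content $d\delta$

**Proposition 6.** Let $O$ be balanced, with $h(1)\ge\dots\ge h(e)$. If $\mathbf i,\mathbf j$ have content $d\delta$, then $B(\mathbf i,\mathbf j)=(F_{\mathbf i}v_h,F_{\mathbf j}v_h)$.

*Proof.* Number the layers $S_1,\dots,S_N$. Each has the form $\{1,\dots,s\}$. By Lemma 2 we may assume $\Phi=\prod_r\Phi_{S_r}$. For $\mathbf k\in\mathbb N^N$, put $M_{\mathbf k}=L(S_1,k_1)\circ\dots\circ L(S_N,k_N)$. By (8) and (9),
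$$\sum_{|\mathbf k|=d}[M_{\mathbf k}]\,y^{\mathbf k}=\sum_{\boldsymbol\pi}[L_{\boldsymbol\pi}]\,T_{\boldsymbol\pi}(y).\tag{11}$$
Here the $L_{\boldsymbol\pi}$ are pairwise non-isomorphic simple modules. The $T_{\boldsymbol\pi}$ are the indecomposable polynomial tilting characters of $\prod_SGL_{m_S}$ of degree $d$.

*Step 1: the model.* Consider a hop sequence from $v_h$ of content $d\delta$. A hop at $j$ changes $\sum_r\sum_{j'\in S_r}h(j')$ by $-\lambda(c_j)$, so the total change is $0$. But $S_r$ is the unique maximizer of $\sum_{j\in S}h(j)$ among sets of its size. So every layer returns to its initial state, and its own hops have content $k_r\delta$ for some $k_r$.

By the shuffle formula and (11),
$$F_{\mathbf i}v_h=\sum_{\boldsymbol\pi}\dim(1_{\mathbf i}L_{\boldsymbol\pi})\,T_{\boldsymbol\pi}(y)\,v_h.$$
By (10),
$$(F_{\mathbf i}v_h,F_{\mathbf j}v_h)=\sum_{T_{\boldsymbol\pi}(1)\ne0\text{ in }\Bbbk}\dim(1_{\mathbf i}L_{\boldsymbol\pi})\dim(1_{\mathbf j}L_{\boldsymbol\pi}).\tag{12}$$

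*Step 2: deformation.* Over $\mathcal O=\Bbbk[[\hbar]]$, put $\theta_r=1+\hbar^r$ and $\Theta=\prod_r\Phi_{S_r}(u/\theta_r)$. The trace $\mathrm{Tr}^\Theta$ is defined over $\mathcal O$ and reduces to $\mathrm{Tr}^\Phi$. Lemma 5 applies over an algebraic closure of $\Bbbk((\hbar))$.

By Step 1, the simple modules whose content reduces to $d\delta$ are indexed by the $\mathbf k$ with $|\mathbf k|=d$. By their formal characters, they are the modules $M_{\mathbf k}(\theta)$ obtained by twisting the $r$-th factor of $M_{\mathbf k}$ by $X\mapsto\theta_rX$. These modules are defined over $\mathcal O$ and reduce to $M_{\mathbf k}$.

Compute (7) along a sequence of complete turns. A turn in layer $r$ contributes
$$\omega(S_r)\prod_{r'\ne r}\ \prod_{x\in O}\Phi_{S_{r'}}(\theta_rx/\theta_{r'}),$$
where $\omega(S)\in\Bbbk^\times$ is the value of (7) for one turn of $\Phi_S$. Each inner product equals $1$, because $\prod_{x\in O}(\theta x-c_j)$ does not depend on $j$. So the coefficient of $M_{\mathbf k}(\theta)$ is $\omega^{\mathbf k}=\prod_r\omega(S_r)^{k_r}$, which is independent of $\hbar$.

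*Step 3: specialization.* The trace $\mathrm{Tr}^\Theta_{ed}$ factors through a cyclotomic algebra finite over $\mathcal O$. The image of the symmetric Laurent polynomials in it is a finite commutative $\mathcal O$-algebra, hence a product of local rings. Multiply the trace by the idempotent of the factor belonging to $d\delta$, and set $\hbar=0$. By Step 2 and (11), the component of $\mathrm{Tr}^\Phi$ of content $d\delta$ is
$$\sum_{\mathbf k}\omega^{\mathbf k}\chi_{M_{\mathbf k}}=\sum_{\boldsymbol\pi}T_{\boldsymbol\pi}(\omega)\,\chi_{L_{\boldsymbol\pi}},$$
where $\chi$ denotes the ordinary character.

Equal layers have equal $\omega$, so $T_{\boldsymbol\pi}(\omega)$ is a nonzero multiple of $T_{\boldsymbol\pi}(1)$. This component of $A_{ed}$ is therefore $\bigoplus\mathrm{End}_\Bbbk(L_{\boldsymbol\pi})$, summed over the $\boldsymbol\pi$ with $T_{\boldsymbol\pi}(1)\ne0$ in $\Bbbk$. Hence $B(\mathbf i,\mathbf j)$ equals (12). ∎

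## 6. Proof of Theorem B

**Proposition 7.** For every orbit $O$ and all words $\mathbf i,\mathbf j\in O^n$,
$$\dim1_{\mathbf i}A_n1_{\mathbf j}=(F_{\mathbf i}v_h,F_{\mathbf j}v_h).$$

*Proof.* Let $I=O$ if $O$ is finite. Otherwise let $I$ be a finite interval of $O$ containing the letters in question.

Give $\mathcal K(\Phi)\oplus V$ the *difference* of the two forms. Let $\mathcal D(\Phi,h)$ be the span of the vectors $F_{\mathbf i}(\mathbf 1,v_h)$, for words $\mathbf i$ in $I$. We must show that the form vanishes on $\mathcal D(\Phi,h)$. The generator $(\mathbf 1,v_h)$ is isotropic, and different contents are orthogonal. By (6), all three parts of Lemma 4 hold for the spaces $\mathcal D$.

We use an elementary fact about $\mathfrak{sl}_2$.

$(*)$ *If $v$ has integer weight $a\geq0$, $F^{a+1}v=0$, and $E$ is nilpotent on $v$, then $Ev=0$.*

Otherwise take $N\ge1$ maximal with $E^Nv\neq0$. This is a highest weight vector of weight $a+2N$, so $F^{a+2N}E^Nv\ne0$. But commuting the $F$'s to the right gives $F^{a+N+1}E^Nv=0$, a contradiction.

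*A limit module.* Choose colours $i_1,i_2,\dots$ so that each element of $I$ occurs infinitely often. Start from $(\Phi_0,h_0)=(\Phi,h)$, and write $\lambda_k$ for the pole orders of $\Phi_k$. At step $k$, change nothing if $\lambda_{k-1}(i_k)\ge0$. Otherwise put
$$\Phi_k=\Phi_{k-1}K(u,i_k)^{\lambda_{k-1}(i_k)},\qquad h_k=s_{i_k}h_{k-1}.$$
In either case $\lambda_k(i_k)\ge0$.

Let $\mathcal D_k=\mathcal D(\Phi_k,h_k)$, with generator $\tilde v_k$. Lemma 4(b) gives isometric inclusions $\mathcal D_0\subset\mathcal D_1\subset\cdots$. They commute with the $F_j$, preserve weights and shift contents. Their union $W$ is graded by $\mathbb Z^I$, with orthogonal components.

Fix $i\in I$. Lemma 4(c) defines $E_i$ on the infinitely many $\mathcal D_k$ with $\lambda_k(i)\ge0$. If $k<k'$ are two such indices, the operator on $\mathcal D_{k'}$ kills $\tilde v_k$, by Lemma 4(a) and $(*)$. The commutation relations then force the two operators to agree on $\mathcal D_k$. So $E_i$ is defined on $W$ and is adjoint to $F_i$.

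At a nontrivial step we have $\tilde v_{k-1}=F_i^a\tilde v_k/a!$, and hence $\tilde v_k=E_i^a\tilde v_{k-1}/a!$. So each $\tilde v_k$ generates $W$ under the $E_i$ and $F_i$. The radical of the form is stable under these operators. It therefore suffices to find one generator in the radical.

*Case 1: $O$ is infinite, or $\ell>0$.* Count the pairs $j<j'$ with $h(j)<h(j')$. For infinite $O$, count only among the finitely many positions being permuted. For finite $O$, count modulo simultaneous translation by $e$. The number is finite, and each nontrivial step lowers it. So $W=\mathcal D_k$ for large $k$. The isotropic vector $\tilde v_k$ spans its graded component, and so lies in the radical.

*Case 2: $\ell<0$.* Start from $h$ and repeatedly reflect in a colour whose current pole order is positive. This process terminates, by counting the pairs $j<j'$ with $h(j)>h(j')$ modulo translation. By Lemma 4(a) and (b), it produces an isotropic vector $v^-\in\mathcal D_0$ killed by every $F_i$.

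By $(*)$, each step can be undone by a power of some $E_i$, so $v^-$ generates $W$. Then $W$ is spanned by monomials in the $E_i$ applied to $v^-$. So $v^-$ spans its graded component and lies in the radical.

*Case 3: $O$ is balanced.* Steps with colours $1,\dots,e-1$ can sort the values so that $h_k(1)\ge\dots\ge h_k(e)$. Choose the colour sequence so that this happens for infinitely many $k$, and let $k_0$ be the first such index.

For all these $k$, the function $\lambda_k|_O$ is the same. So the content $\beta$ of $\tilde v_{k_0}$ in $\mathcal D_k$ satisfies $\alpha_\beta=0$, which means $\beta\in\mathbb N\delta$. By Proposition 6, $\tilde v_{k_0}$ is orthogonal to $\mathcal D_k$. These spaces exhaust $W$, so $\tilde v_{k_0}$ lies in the radical. ∎

Now put $F=\sum_{i\in O}F_i$. By Lemma 2 and Proposition 7, the factor contributed by $O$ is
$$\sum_n\frac{t^{2n}}{n!^2}(F^nv_h,F^nv_h)=\big(\exp(tF)v_h,\ \exp(tF)v_h\big).$$
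The operator $\exp(tF)$ acts on each layer separately. It sends $S_r$ to $\sum_{S'}a_{S_r,S'}(t)\,S'$, with $t$ replaced by $tw_r$ in the balanced case. Evaluating the form gives $R_O$.

In characteristic $0$, Weyl's integration formula gives
$$\int_k\prod_aZ(y_a)=\frac1{k!}\,\mathrm{CT}\Big[\det(y_a^{b})\det(y_a^{-b})\prod_aZ(y_a)\Big],$$
where CT is the constant term. Expanding the two determinants gives the Toeplitz determinant. This proves Theorem B. ∎

## 7. Examples

In these examples $C$ is a nonzero constant.

**Type A.** Let $\Phi=C(u-\xi^{-N})/(u-1)$, where $N\geq1$ and $\xi$ has infinite order. The only layer is an interval of $N$ sites. So $r_n=\sum(f^\pi)^2$, summed over partitions $\pi$ of $n$ with at most $N$ rows, where $f^\pi$ counts standard tableaux. This recovers the classical answer.

**A non-semisimple quotient.** Let $\Phi=C(u-\xi)/(u-1)^2$, with $\xi$ of infinite order. Then $A_1=\Bbbk[X]/(X-1)^2$. The layers are $\mathbb Z_{\le0}$ and $\mathbb Z\setminus\{1\}$, with series $\exp(t^2)$ and $\sum_nt^{2n}/n!^2$. Hence, in every characteristic,
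$$r_n=\sum_k\binom nk^2k!=2,\ 7,\ 34,\ \dots$$

**A balanced orbit.** Let $\xi=-1$ and $\Phi=C\big((u+1)/(u-1)\big)^m$. There are $m$ equal layers, with $Z_S(t,w^2)=\cosh(t(w+w^{-1}))$. In characteristic $0$,
$$\sum_nr_n\frac{t^{2n}}{n!^2}=\det\big(I_{2(a-b)}(2t)\big)_{a,b=1}^m,$$
where $I_k$ is the modified Bessel function.

In general, Theorem B gives $r_2=2m(m-1)+1$ if $m\ne0$ in $\Bbbk$, and $r_2=2m(m-1)$ otherwise. This can be checked directly from (5). The element $G_2$ is invertible on the block of content $\{1,1\}$, which has dimension $2m(m-1)$. The other block is $\Bbbk[X_1,X_2]/((X_1-1)^m,(X_1+X_2)^2)$, where $G_2$ is a unit times $m(X_1+X_2)(X_1-1)^{m-1}$. So for balanced orbits the rank does depend on the characteristic.
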